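\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\SURE}{\mathrm{SURE}}
\newcommand{\SUGAR}{\mathrm{SUGAR}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dotp}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title{Asymptotic unbiasedness of SUGAR\\ by a Gaussian change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of an estimator can be tuned by descending along the gradient of a finite-difference version of Stein's Unbiased Risk Estimate. Deledalle, Vaiter, Fadili and Peyr\'e named this gradient SUGAR. Their main theorem states that, under Lipschitz assumptions, its expectation tends to the gradient of the risk as the finite-difference step vanishes. We give a short proof of this theorem. One translation in a Gaussian integral expresses the bias exactly, as a correlation between the bounded Jacobian of the estimator and a random vector whose entries have standard deviation at most the step. The proof uses no Stein lemma, no derivative with respect to the observations, and no passage to the limit under an integral. It also shows that the bias is at most linear in the step, uniformly in the parameters and in the signal. Consistency for soft-thresholding follows, with a rate.
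\end{abstract}

\section{Introduction}

We observe a realization $y\in\RR^P$ of
\begin{equation}\label{eq:model}
  Y=\mu_0+W,\qquad W\sim\mathcal N(0,\sigma^2\Id_P),
\end{equation}
where $\sigma>0$ is known and $\mu_0$ is not. In a linear inverse problem, $\mu_0=\Phi x_0$ is the image of the signal under the measurement operator. An estimator $\mu(y,\theta)\in\RR^P$ of $\mu_0$ is given, with parameters $\theta$ in an open set $\Theta\subset\RR^d$. For a fixed matrix $A\in\RR^{M\times P}$, its quality is measured by the risk
\begin{equation}\label{eq:risk}
  R(\theta)=\EE\,\norm{A(\mu(Y,\theta)-\mu_0)}^2 .
\end{equation}
Throughout, $B=A^*A$, and $(e_i)$ is the canonical basis of $\RR^P$. On matrices, $\norm{\cdot}$ is the operator norm and $\norm{\cdot}_F$ is the Frobenius norm.

Estimators of interest, such as soft-thresholding, are not smooth, so derivatives are taken in the weak sense. A locally integrable $f$ on $\Theta$ has weak partial derivative $\partial_jf$ if the latter is locally integrable and
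\[
  \int_\Theta f\,\partial_j\varphi\,d\theta=-\int_\Theta(\partial_jf)\,\varphi\,d\theta
  \qquad\text{for all }\varphi\in C^1_c(\Theta).
\]
A locally Lipschitz map is differentiable almost everywhere (a.e.), and its differential is its weak derivative \cite[Sections~4.2.3 and~6.2]{EG}. The symbol $\nabla$ always refers to the variable $\theta$, and $J(y,\theta)\in\RR^{P\times d}$ is the weak Jacobian of $\mu(y,\cdot)$.

To minimize $R$ by a first-order method, one needs an estimate of $\nabla R$ computed from $y$ alone. Stein's Unbiased Risk Estimate (SURE) \cite{Stein} can be discontinuous in $\theta$, and is then unsuited to this purpose. Deledalle, Vaiter, Fadili and Peyr\'e \cite{DVFP} differentiated instead the finite-difference SURE of \cite{Ye,RBU}. They called the result the Stein Unbiased GrAdient estimator of the Risk (SUGAR). Their main theorem \cite[Theorem~1]{DVFP} says that its bias vanishes with the step $\epsilon$. Pascal, Vaiter, Pustelnik and Abry \cite{PVPA} extended this statement to a Monte-Carlo variant with correlated noise, and an averaged form of that variant is used in \cite{LPPA}.

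\subsection*{Contributions}

We reprove \cite[Theorem~1]{DVFP} under its original assumptions, both for the risk and for the degrees of freedom (Section~\ref{sec:main}). The proof computes the bias at a fixed $\epsilon$ and bounds it by the Cauchy--Schwarz inequality. Beyond the above fact on Lipschitz maps, it needs only Fubini's theorem and one change of variables.

The resulting bound is explicit, and we have not found it in earlier work. Because its dependence on $P$ is known, it also yields the second theorem of \cite{DVFP}, consistency for soft-thresholding (Section~\ref{sec:st}). Section~\ref{sec:background} recalls the definitions and the origin of the ideas used. All proofs are in the appendix.

\section{Background on Risk Estimation}\label{sec:background}

\subsection{Degrees of Freedom}

Following Efron \cite{Efron}, and with the weighting of \cite{DVFP}, the degrees of freedom (DOF) of the estimator are
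\begin{equation}\label{eq:dof}
  \df(\theta)=\frac1{\sigma^2}\sum_{k=1}^M\mathrm{cov}\big((AY)_k,(A\mu(Y,\theta))_k\big)
  =\frac1{\sigma^2}\,\EE\,\dotp{\mu(Y,\theta)}{BW}.
\end{equation}
SURE estimates this covariance by the divergence of $y\mapsto B\mu(y,\theta)$, using Stein's lemma. We work with the covariance itself.

\subsection{Finite-Difference SURE and its Gradient}

For $\epsilon>0$, replacing the divergence by difference quotients gives
\begin{align*}
  \widehat{\df}_\epsilon(y,\theta)&=\frac1\epsilon\sum_{i=1}^P\dotp{\mu(y+\epsilon e_i,\theta)-\mu(y,\theta)}{Be_i},\\
  \SURE_\epsilon(y,\theta)&=\norm{A(\mu(y,\theta)-y)}^2-\sigma^2\tr B+2\sigma^2\,\widehat{\df}_\epsilon(y,\theta).
\end{align*}
When $\mu$ is Lipschitz in $\theta$, the product rule shows that their weak gradients are, respectively,
\begin{align}
  D_\epsilon(y,\theta)&=\frac1\epsilon\sum_{i=1}^P\big(J(y+\epsilon e_i,\theta)-J(y,\theta)\big)^*Be_i,\label{eq:D}\\
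  \SUGAR_\epsilon(y,\theta)&=2J(y,\theta)^*B(\mu(y,\theta)-y)+2\sigma^2D_\epsilon(y,\theta).\label{eq:sugar}
\end{align}

\subsection{Earlier Arguments}\label{sec:earlier}

The difficulty is that $J$ may jump as a function of $y$, so that $D_\epsilon$ can be of order $1/\epsilon$. The proof in \cite[Appendix~A]{DVFP} integrates the risk against a test function and goes through eight steps, labelled (S.1)--(S.8). It introduces SURE by Stein's lemma and writes it as an a.e.\ limit of $\SURE_\epsilon$. It then reorders the limit, the expectation, the integral and the derivative, using dominated convergence twice and Fubini's theorem twice.

Step (S.7) of that proof already transfers the finite difference to the Gaussian density, in order to produce a dominating function. Our observation is that this transfer evaluates the bias, which makes the detour through SURE and the exchanges of limits unnecessary.

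The transfer itself is classical. It is the finite-dimensional Cameron--Martin formula \cite{CM}, and it underlies the likelihood ratio method in simulation. Differentiating the integrand in one variable and the density in another is the principle of the mixed estimators of second-order sensitivities; see \cite{BG}, \cite[Chapter~7]{Glasserman} and \cite[Section~2.4]{CMM}.

\section{Bias of the Gradient Estimator}\label{sec:main}

\subsection{Asymptotic Unbiasedness}

The assumptions are those of \cite{DVFP}. For all $y,y'\in\RR^P$ and $\theta,\theta'\in\Theta$:
\begin{enumerate}[label={\bf(A.\arabic*)},leftmargin=*]
\item $\norm{\mu(y,\theta)-\mu(y',\theta)}\le L_1\norm{y-y'}$;
\item $\mu(0,\theta)=0$;
\item $\norm{\mu(y,\theta)-\mu(y,\theta')}\le L_2\norm{\theta-\theta'}$.
\end{enumerate}
A weak Jacobian is defined only a.e. We fix any version of $J$ that is jointly measurable, is measurable in $y$ for each $\theta$, and satisfies $\norm{J}\le L_2$ everywhere. By (A.3), one may take the classical Jacobian where it exists and $0$ elsewhere.

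\begin{thm}[Asymptotic unbiasedness of SUGAR]\label{thm:main}
Under {\rm(A.1)--(A.3)}, $R$ and $\df$ are weakly differentiable, with weak gradients
\begin{equation}\label{eq:grad}
  \nabla R(\theta)=2\,\EE\big[J(Y,\theta)^*B(\mu(Y,\theta)-\mu_0)\big],\qquad
  \nabla\df(\theta)=\frac1{\sigma^2}\,\EE\big[J(Y,\theta)^*BW\big].
\end{equation}
For every $\theta\in\Theta$ and $0<\epsilon\le\sigma$,
\begin{equation}\label{eq:bound}
  \norm{\EE\,\SUGAR_\epsilon(Y,\theta)-\nabla R(\theta)}
  =2\sigma^2\norm{\EE\,D_\epsilon(Y,\theta)-\nabla\df(\theta)}
  \le2L_2\norm{B}_F\,\epsilon .
\end{equation}
In particular, uniformly in $\theta$,
\[
  \lim_{\epsilon\to0}\EE\,\SUGAR_\epsilon(Y,\theta)=\nabla R(\theta)
  \qquad\text{and}\qquad
  \lim_{\epsilon\to0}\EE\,D_\epsilon(Y,\theta)=\nabla\df(\theta).
\]
\end{thm}

The theorem can be read as follows. Shifting $Y$ by $\epsilon e_i$ only shifts its mean, and the Gaussian average of a bounded function depends smoothly on the mean. The jumps of $J$ are therefore harmless in expectation. Concretely, $\EE\,D_\epsilon$ is given by the second formula of \eqref{eq:grad}, with $W$ replaced by a vector $W+\xi$ such that $\EE\,\xi_i^2\le\epsilon^2$.

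\begin{rem}[Role of the assumptions]
The proof uses (A.1) and (A.2) only to ensure that $\mu$ is Borel and grows at most linearly in $y$, uniformly in $\theta$. These two properties can replace them, so estimators that are discontinuous in $y$ are also covered.
\end{rem}

In \cite{DVFP} the two limits are stated at Lebesgue points, with the convention that relations between weak derivatives hold a.e. Theorem~\ref{thm:main} contains that statement, since it excludes no $\theta$. One may also ask whether the versions \eqref{eq:grad} take the intrinsic value at each Lebesgue point, that is, the limit of their averages over shrinking balls. The next proposition settles this question about null sets. It is not used in the proof of the theorem.

\begin{prop}[Values at Lebesgue points]\label{prop:leb}
Assume {\rm(A.1)--(A.3)}. If $\theta$ is almost surely a Lebesgue point of $J(Y,\cdot)$, then each value in \eqref{eq:grad} is the limit of the averages of the corresponding gradient over balls shrinking to $\theta$. The remaining $\theta$ form a null set. On that set, $J$ can be chosen so that each value in \eqref{eq:grad} equals this limit whenever the limit exists.
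\end{prop}

\subsection{The Case of Soft-Thresholding}\label{sec:st}

Let $A=\Id_P$, $\theta=\lambda>0$ and $\mu(y,\lambda)_i=\sign(y_i)\max(|y_i|-\lambda,0)$. The assumptions hold with $L_1=1$ and $L_2=\sqrt P$, and we take
\[
  J(y,\lambda)_i=h(y_i),\qquad h(t)=-\sign(t)\,\mathbf 1_{\{|t|>\lambda\}} .
\]
The functions \eqref{eq:grad} are then continuous in $\lambda$, so they are the classical derivatives of $R$ and $\df$.

\begin{cor}[Consistency of SUGAR]\label{cor:st}
For every $\mu_0\in\RR^P$, $\lambda>0$ and $0<\epsilon\le\min(\sigma,2\lambda)$,
\begin{align*}
  \frac1P\Big(\EE\,|D_\epsilon(Y,\lambda)-\nabla\df(\lambda)|^2\Big)^{1/2}
  &\le\frac{\epsilon}{\sigma^2}+\frac1{\sqrt{\sigma P\epsilon}},\\
  \frac1P\Big(\EE\,|\SUGAR_\epsilon(Y,\lambda)-\nabla R(\lambda)|^2\Big)^{1/2}
  &\le2\epsilon+\frac{2\sigma^2}{\sqrt{\sigma P\epsilon}}+\frac{\lambda}{\sqrt P}.
\end{align*}
Hence, if $\epsilon\to0$ and $P\epsilon\to\infty$ as $P\to\infty$, both errors divided by $P$ tend to $0$ in probability, for any sequence of signals.
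\end{cor}

The last assertion is \cite[Theorem~2]{DVFP}. The choice $\epsilon=\sigma P^{-1/3}$ makes both bounds $O(P^{-1/3})$. It is close to the step $2\sigma P^{-0.3}$ used in the experiments of \cite{DVFP}.

\begin{rem}[Limit and expectation do not commute]
Let $g$ be the density of $\mathcal N(0,\sigma^2)$. If no $|y_i|$ equals $\lambda$, then $D_\epsilon(y,\lambda)=0$ for all small $\epsilon$. Yet \eqref{eq:grad} gives
\[
  \nabla\df(\lambda)=-\sum_{i=1}^P\big[g(\lambda-(\mu_0)_i)+g(\lambda+(\mu_0)_i)\big]<0 .
\]
Thus $\lim_\epsilon\EE\,D_\epsilon\ne\EE\lim_\epsilon D_\epsilon$. An exchange of this kind is invoked in step (S.8) of \cite{DVFP} to show that the limit exists. The bound \eqref{eq:bound} removes the need for it.
\end{rem}

\section{Conclusion}

The asymptotic unbiasedness of SUGAR follows from the boundedness of the Jacobian in the parameters and from one translation of the Gaussian density. The same computation bounds the bias linearly in the step for every estimator satisfying the assumptions of \cite{DVFP}. We have controlled the variance only for soft-thresholding, where the coordinates are independent. Choosing the step for a general estimator would require a variance bound to set against \eqref{eq:bound}.

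\appendix
\section{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the gradients.} We have $R=\EE\,F_1(Y,\cdot)$ and $\df=\EE\,F_2(Y,\cdot)$, where
\[
  F_1(y,\theta)=\norm{A(\mu(y,\theta)-\mu_0)}^2,\qquad
  F_2(y,\theta)=\sigma^{-2}\dotp{\mu(y,\theta)}{B(y-\mu_0)} .
\]
By (A.3), these are locally Lipschitz in $\theta$, with weak gradients $2J^*B(\mu-\mu_0)$ and $\sigma^{-2}J^*B(y-\mu_0)$. Since $\norm{\mu(y,\theta)}\le L_1\norm y$ and $\norm J\le L_2$, both functions and both gradients are $O(1+\norm y^2)$, uniformly in $\theta$. For $\varphi\in C_c^1(\Theta)$, Fubini's theorem therefore lets us take expectations inside the integrals in
\[
  \int_\Theta F_k(Y,\theta)\,\partial_j\varphi(\theta)\,d\theta=-\int_\Theta\partial_jF_k(Y,\theta)\,\varphi(\theta)\,d\theta .
\]
This gives weak differentiability and \eqref{eq:grad}.

\smallskip
\emph{Step 2: the bias.} Fix $\theta$ and write $J=J(Y,\theta)$. For bounded measurable $f$, the change of variables $w\mapsto w-\epsilon e_i$ in the Gaussian integral gives
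\begin{equation}\label{eq:shift}
  \EE\,f(Y+\epsilon e_i)=\EE\,[f(Y)Z_i],\qquad
  Z_i=\exp\Big(\frac{\epsilon W_i}{\sigma^2}-\frac{\epsilon^2}{2\sigma^2}\Big).
\end{equation}
Define $\xi\in\RR^P$ by $W_i+\xi_i=\sigma^2(Z_i-1)/\epsilon$. Applying \eqref{eq:shift} to each term of \eqref{eq:D} yields
\[
  \sigma^2\,\EE\,D_\epsilon(Y,\theta)=\EE\,[J^*B(W+\xi)] .
\]
Insert this in \eqref{eq:sugar}, use $Y-W=\mu_0$, and subtract \eqref{eq:grad}:
\begin{equation}\label{eq:bias}
  \EE\,\SUGAR_\epsilon(Y,\theta)-\nabla R(\theta)
  =2\,\EE\,[J^*B\xi]
  =2\sigma^2\big(\EE\,D_\epsilon(Y,\theta)-\nabla\df(\theta)\big).
\end{equation}

\smallskip
\emph{Step 3: its size.} Put $t=\epsilon^2/\sigma^2\le1$. The Gaussian moment generating function gives $\EE Z_i=1$, $\EE[Z_iW_i]=\epsilon$ and $\EE Z_i^2=e^t$. Hence the $\xi_i$, which are independent, are centered and satisfy
\[
  \EE\,\xi_i^2=\frac{\sigma^4}{\epsilon^2}(e^t-1)-2\sigma^2+\sigma^2
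  =\sigma^2\,\frac{e^t-1-t}{t}\le\sigma^2t=\epsilon^2 ,
\]
because $e^t-1-t\le t^2$ on $[0,1]$. By the Cauchy--Schwarz inequality,
\[
  \norm{\EE\,[J^*B\xi]}\le L_2\big(\EE\norm{B\xi}^2\big)^{1/2}\le L_2\norm B_F\,\epsilon .
\]
Together with \eqref{eq:bias}, this is \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leb}]
Let $J_r(y)$ be the average of $J(y,\cdot)$ over the ball of center $\theta$ and radius $r$. By Fubini's theorem and (A.3), the averages of the two functions \eqref{eq:grad} over this ball are
\[
  2\,\EE\big[J_r(Y)^*B(\mu(Y,\theta)-\mu_0)\big]+O(r)
  \qquad\text{and}\qquad
  \sigma^{-2}\,\EE\big[J_r(Y)^*BW\big].
\]
They tend to the values \eqref{eq:grad} along any sequence $r\to0$ for which $J_r(Y)\to J(Y,\theta)$ weakly in $L^2$.

If $\theta$ is almost surely a Lebesgue point of $J(Y,\cdot)$, every sequence has this property, by bounded convergence. By Lebesgue's differentiation theorem and Fubini's theorem, the other $\theta$ form a null set. At each of them, redefine $J(\cdot,\theta)$ as a weak limit of the bounded family $(J_r)$ along some sequence $r\to0$. This changes no average. It preserves $\norm J\le L_2$, since closed convex sets are weakly closed. If the averages of a gradient have a limit at $\theta$, this limit can be computed along the chosen sequence, and so equals the value in \eqref{eq:grad}.
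\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:st}]
Here $L_2\norm B_F=P$. By \eqref{eq:bound}, the biases of $D_\epsilon$ and $\SUGAR_\epsilon$ are at most $P\epsilon/\sigma^2$ and $2P\epsilon$ in absolute value.

Since $\epsilon\le2\lambda$, we have $h(t+\epsilon)-h(t)=-\mathbf 1_I(t)$ with $I=[-\lambda-\epsilon,-\lambda)\cup(\lambda-\epsilon,\lambda]$. Therefore
\[
  D_\epsilon(Y,\lambda)=-\frac1\epsilon\sum_{i=1}^P\mathbf 1_I(Y_i),\qquad
  \SUGAR_\epsilon(Y,\lambda)=2\lambda\sum_{i=1}^P\mathbf 1_{\{|Y_i|>\lambda\}}+2\sigma^2D_\epsilon(Y,\lambda).
\]
The $Y_i$ are independent and $\mathbb P(Y_i\in I)\le2\epsilon/(\sigma\sqrt{2\pi})\le\epsilon/\sigma$, so $\Var D_\epsilon\le P/(\sigma\epsilon)$. The first term of $\SUGAR_\epsilon$ has variance at most $\lambda^2P$. The triangle inequality in $L^2$ gives both bounds, and Markov's inequality gives the convergence in probability.
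\end{proof}

\end{document}
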